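# A direct proof of $C^1$ linearization under a $\mu$-dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Backes, Dragičević and Zhang on global $C^1$ linearization of difference equations with a $\mu$-dichotomy. The conjugacy is given by an explicit formula built from one operation, which splices the past of one orbit to the future of another. We also show that the spectral band inequalities, printed as non-strict in the original statement, must be strict: the statement fails in every equality case.

## 1. Statement and background

Let $(\mu_n)_{n\ge1}$ be positive, strictly increasing and unbounded, with $\mu_{n+1}/\mu_n\le\theta$. Put $t_n=\log\mu_n$ and $\mu_n'=\mu_{n+1}-\mu_n$. Let $A_n$ be invertible $d\times d$ matrices, and let $\mathcal A(m,n)$ be the evolution operator of $x_{n+1}=A_nx_n$. Projections $\Pi_n$ are *invariant* if $A_n\Pi_n=\Pi_{n+1}A_n$.

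The sequence $(A_n)$ has a *strong $\mu$-dichotomy* if there are invariant projections $\Pi_n$ and constants $K,\lambda,a>0$ such that, for $m\ge n$,
$$\|\mathcal A(m,n)\Pi_n\|,\ \|\mathcal A(n,m)(I-\Pi_m)\|\le Ke^{-\lambda(t_m-t_n)},\qquad \|\mathcal A(m,n)^{\pm1}\|\le Ke^{a(t_m-t_n)}.$$
Its *spectrum* $\Sigma$ is the set of $\tau\in\mathbb R$ for which $\big((\mu_{n+1}/\mu_n)^{-\tau}A_n\big)$ has no strong $\mu$-dichotomy.

**Theorem 1.** *Suppose that $(A_n)$ has a strong $\mu$-dichotomy, with spectrum*
$$\Sigma=\bigcup_{i=1}^r[a_i,b_i],\qquad a_1\le b_1<\dots<a_k\le b_k<0<a_{k+1}\le b_{k+1}<\dots<a_r\le b_r.\tag{1}$$
*Assume the gap and band conditions*
$$a_{k+1}-b_k>\max\{b_r,-a_1\},\tag{G}$$
$$b_i-a_i<-b_k\quad(i\le k),\qquad b_i-a_i<a_{k+1}\quad(i>k).\tag{B}$$
*Then there is $c>0$, depending only on $(A_n)$ and $\mu$, with the following property. Let $M>0$, and let $g_n:\mathbb R^d\to\mathbb R^d$ be $C^1$ maps with*
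$$g_n(0)=0,\quad Dg_n(0)=0,\quad \|Dg_n(x)\|\le c\frac{\mu_n'}{\mu_n},\quad \|Dg_n(x)-Dg_n(y)\|\le M\frac{\mu_n'}{\mu_n}|x-y|.\tag{2}$$
*Then there are $C^1$ diffeomorphisms $\psi_n$ of $\mathbb R^d$, fixing $0$, such that*
$$\psi_{n+1}\circ(A_n+g_n)=A_n\circ\psi_n,\tag{3}$$
*and $\|D\psi_n(x)\|\le2$ and $\|D(\psi_n^{-1})(x)\|\le2$ for all $n$ and all $|x|\le c/(2M)$.*

If $k=r$, the conditions involving $a_{k+1}$ are void.

This is the main theorem of Backes, Dragičević and Zhang [BDZ, Theorem 5], with explicit constants and one necessary correction. In [BDZ], condition (B) is printed with $\le$. The proof there reduces to [DZZ, Theorem 2], which assumes strict inequalities, and the equality cases are in fact false.

**Proposition 2.** *Let intervals as in (1) be given, with equality in one of the inequalities (B). For $\mu_n=e^n$ and $d=r+3$, there is a sequence $(A_n)$ with a strong $\mu$-dichotomy and this spectrum that has the following property. For every $c>0$ there are maps $g_n$ satisfying (2) such that no $C^1$ diffeomorphisms $\psi_n$ satisfying (3) have uniformly bounded derivatives on a fixed ball about $0$.*

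For example, $\Sigma=[-2,-1]\cup\{2\}$ meets the printed hypotheses and falls under Proposition 2. Thus Theorem 1 covers every spectrum for which the printed statement is true.

**Previous work.** Hartman [H] proved $C^1$ linearization for $C^{1,1}$ contractions of $\mathbb R^d$. Rodrigues and Solà-Morales [RS] extended this to Banach spaces under the band condition. Zhang, Zhang and Jarczyk [ZZJ] treated hyperbolic fixed points under (G) and (B), and also obtained Hölder derivatives. Dragičević, Zhang and Zhang [DZZ] deduced a global nonautonomous theorem for exponential rates. The Green function approach of Torres [To] needs integrability assumptions on the variational equations, which are not made here.

The only earlier proof of Theorem 1 that I know is the one in [BDZ], resting on [DZZ] and [ZZJ]. It has five stages:

1. Rescale time to obtain exponential rates.
2. Lift the system to a single map of $\ell^\infty$.
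3. Construct $C^1$ foliations by the fibre contraction theorem, and decouple the map using a theorem of Tan.
4. Linearize each factor by induction on the bands, with a cut-off, a pseudo-stable manifold and a change of coordinates at each step.
5. Globalize, and check that all these constructions on $\ell^\infty$ act coordinatewise.

**What is new.** We replace this chain by formula (12), which treats all stable bands at once in the original coordinates and the original time. Time reversal handles the unstable bands. One contraction lemma defines a splicing operation on orbits. The same lemma shows that splicing is $C^1$, and the algebra of splicing gives global invertibility. No linearization, invariant manifold, foliation or decoupling theorem is quoted. Beyond calculus, we use only the contraction principle and Gronwall's inequality. Proposition 2 also appears to be new.

The ingredients have classical sources. Splicing is the bracket of hyperbolic dynamics [Bo], taken here in every spectral gap and constructed by the Lyapunov–Perron method (compare [CHT]). The estimate behind its smoothness is the bunching estimate used in [ZZJ, §3]. The limits in (12) are of the type used by Koenigs, Sternberg and Hartman. The extension to negative times follows [BDZ].

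The continuous-time $C^1$ theorem of [BDZ] is deduced there from the discrete one through time-one maps, and that step is unchanged. We do not treat the Hölder variants, which drop (G).

## 2. Normalizations

Fix $\varepsilon>0$ so small that the enlarged bands $[\alpha_i,\beta_i]=[a_i-2\varepsilon,b_i+2\varepsilon]$ still satisfy the ordering in (1), (G) and (B). In particular,
$$\beta_k+\beta_r\le\alpha_{k+1},\qquad \beta_i+\beta_k\le\alpha_i\quad(i\le k).\tag{4}$$
Constants $C$ depend only on $(A_n)$, $\mu$ and $\varepsilon$.

**The spectral splitting.** There are complementary invariant projections $\pi_n^1,\dots,\pi_n^r$ with
$$\|\mathcal A(m,n)\pi^i_n\|\le\begin{cases}Ce^{(\beta_i-\varepsilon)(t_m-t_n)},&m\ge n,\\ Ce^{(\alpha_i+\varepsilon)(t_m-t_n)},&m\le n.\end{cases}\tag{5}$$
We write $P^i_n=\pi_n^1+\dots+\pi_n^i$, with $P_n^0=0$, and put $P_n=P^k_n$ and $Q_n=I-P_n$.

This is the standard Sacker–Sell splitting, and we include the argument for completeness. For $\tau\notin\Sigma$, let $\Pi_n$ be dichotomy projections of the shifted system. The range of $\Pi_1$ is $\{v:\mathcal A(m,1)v=O(e^{\tau t_m})\}$. This space increases with $\tau$. It is locally constant, since the same projections work for nearby $\tau$. The components of $\mathbb R\setminus\Sigma$ therefore give a flag $S_0\subset\dots\subset S_r$, and the growth bounds give $S_0=0$ and $S_r=\mathbb R^d$.

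Choose $E_i$ with $S_i=S_{i-1}\oplus E_i$. Let $\pi^i_1$ be the projections of $\bigoplus E_i$, and define $\pi^i_n$ by invariance. For $\tau$ in the component giving $S_i$, the projections $P_1^i$ and $\Pi_1$ have the same range. So $U=P^i_1-\Pi_1$ equals $\Pi_1U(I-\Pi_1)$, and for all $m,n\ge1$,
$$\|\mathcal A(m,n)(P^i_n-\Pi_n)\|=\|\mathcal A(m,1)\Pi_1\,U\,\mathcal A(1,n)(I-\Pi_n)\|\le C_\tau e^{\tau(t_m-t_n)}.$$
Hence $\mathcal A(m,n)P^i_n$ for $m\ge n$, and $\mathcal A(m,n)(I-P^i_n)$ for $m\le n$, are $O(e^{\tau(t_m-t_n)})$. In particular the $P_n^i$ are bounded. Since $\pi_n^i$ is the product of the commuting projections $P_n^i$ and $I-P_n^{i-1}$, taking $\tau=b_i+\varepsilon$ and $\tau=a_i-\varepsilon$ gives (5).

**Two-sided time.** For $n\le0$ put
$$t_n=t_1+n-1,\qquad \pi^i_n=\pi^i_1,\qquad A_n=\sum_ie^{a_i}\pi^i_1,\qquad g_n=0.$$
Splitting products at time $1$ shows that (5) holds on $\mathbb Z$. The steps $\delta_n=t_{n+1}-t_n$ are bounded, so comparison with $\int e^{-\varepsilon|t|}\,dt$ gives
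$$\sum_{j\in\mathbb Z}\delta_je^{-\varepsilon|t_m-t_{j+1}|}\le C\qquad(m\in\mathbb Z).\tag{6}$$

**Scaling.** For $n\ge1$ we have $\mu_n'/\mu_n=e^{\delta_n}-1\le\theta\delta_n$. Replace $g_n(x)$ by $(M/c)g_n(cx/M)$ and put $\eta=c\theta$. Then
$$g_n(0)=0,\qquad Dg_n(0)=0,\qquad \|Dg_n\|\le\eta\delta_n,\qquad \operatorname{Lip}(Dg_n)\le\eta\delta_n.\tag{7}$$
It suffices to prove the theorem under (7), for small $\eta$, with the derivative bounds on $|x|\le1/2$.

**Time reversal.** Since $\|A_m^{\pm1}\|\le C$, the map $F_m=A_m+g_m$ is a $C^1$ diffeomorphism for small $\eta$. Write $F_m^{-1}=A_m^{-1}+\tilde g_m$, so that
$$D\tilde g_m=(A_m+Dg_m\circ F_m^{-1})^{-1}-A_m^{-1}.$$
The identity $X^{-1}-Y^{-1}=X^{-1}(Y-X)Y^{-1}$ shows that $\tilde g_m$ satisfies (7) with $C\eta$ in place of $\eta$.

The reversed system has maps $F_{-m-1}^{-1}$, times $-t_{-m}$ and enlarged bands $[-\beta_i,-\alpha_i]$. Conditions (G) and (B) are invariant under this reflection. So the reversed system also satisfies (4)–(7), and each statement below has a mirror image.

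## 3. Splicing orbits

An *orbit* is a sequence $(x_m)_{m\in\mathbb Z}$ with $x_{m+1}=F_m(x_m)$. A *linear orbit* satisfies $x_{m+1}=A_mx_m$.

Fix a base time $n$ and put $s_m=t_m-t_n$. No constant will depend on $n$. For $1\le i<r$, let $\Gamma_i=[\beta_i,\alpha_{i+1}]$. An *$i$-weight* is a sequence
$$\omega_m=e^{\sigma s_m}\quad(m\le n),\qquad \omega_m=e^{\tau s_m}\quad(m\ge n),\qquad\text{with }\sigma,\tau\in\Gamma_i.$$
Put $\|w\|_\omega=\sup_m|w_m|/\omega_m$.

**Lemma 3.** *Let $\eta$ be small, let $\omega$ be an $i$-weight, and let $v\in\mathbb R^d$. Let $h_m:\mathbb R^d\to\mathbb R^d$ be $\eta\delta_m$-Lipschitz, with $|h_m(0)|\le N\delta_m\omega_m$. Then the equation*
$$w_{m+1}=A_mw_m+h_m(w_m)+\mathbf 1_{m+1=n}\,v\qquad(m\in\mathbb Z)$$
*has exactly one solution with $\|w\|_\omega<\infty$. It satisfies*
$$\|w\|_\omega\le C(|v|+N),\qquad |w_n-P^i_nv|\le C(\eta|v|+N).$$
*The solution is the same for all $i$-weights for which the hypothesis holds. If $v$ and each $h_m(u)$ depend continuously on a parameter, with $|v|$ and $N$ bounded, then so does each $w_m$. The same statements hold for matrix-valued sequences.*

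*Proof.* Define $G(m,j)=\mathcal A(m,j)P^i_j$ for $m\ge j$, and $G(m,j)=-\mathcal A(m,j)(I-P^i_j)$ for $m<j$. By (5),
$$\|G(m,j)\|\le Ce^{-\varepsilon|t_m-t_j|}\,\omega_m/\omega_j.$$
A linear orbit $w$ of finite norm vanishes: write $w_m=G(m,-j)w_{-j}-G(m,j)w_j$ for $j>|m|$, and let $j\to\infty$. So the solutions of finite norm are exactly the fixed points of
$$(\mathcal Tw)_m=G(m,n)v+\sum_jG(m,j+1)h_j(w_j).$$
By (6) and the bound $\omega_j\le C\omega_{j+1}$, the sum has norm at most $C(N+\eta\|w\|_\omega)$, and $\mathcal T$ has Lipschitz constant $C\eta\le1/2$. This gives existence, uniqueness and both estimates.

The solution is the limit of the iterates $\mathcal T^l0$, which do not involve $\omega$. In the presence of a parameter, the series defining each coordinate of each iterate converges uniformly, and the iterates converge uniformly. This gives continuity. The proof for matrices is identical. ∎

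Given orbits $p$ and $q$, let $z_m=p_m$ for $m<n$ and $z_m=q_m$ for $m\ge n$. Then $y=z+w$ is an orbit if and only if
$$w_{m+1}=A_mw_m+g_m(z_m+w_m)-g_m(z_m)+\mathbf 1_{m+1=n}(p_n-q_n).\tag{8}$$
Lemma 3 applies with $N=0$. Hence **there is exactly one orbit $y=[p,q]_i$ such that**
$$y_m-p_m=O(e^{\sigma t_m})\quad(m\to-\infty),\qquad y_m-q_m=O(e^{\tau t_m})\quad(m\to+\infty).$$
It does not depend on $\sigma,\tau\in\Gamma_i$, and this characterization does not involve $n$. Uniqueness gives
$$[p,p]_i=p,\qquad [[p,q]_i,u]_i=[p,u]_i,\qquad [u,[p,q]_i]_i=[u,q]_i.\tag{9}$$
When $g=0$, we have $[0,q]_i=(I-P^i)q$. Thus $q\mapsto[0,q]_i$ is a nonlinear spectral projection. We now differentiate it.

A *family* is a sequence of $C^1$ maps $\xi\mapsto q_m(\xi)$ from $\mathbb R^d$ to $\mathbb R^d$ with $q_m(0)=0$. We write $X\lesssim Y$ if, for every $R$, we have $X\le C_RY$ whenever the parameters lie in the ball of radius $R$. Here $C_R$ is independent of $m$, $n$, $\eta$ and $g$. We write $O(\eta)$ for a term of norm $\lesssim\eta$. For a family, a bound $\|Dq_m\|\lesssim\omega_m$ implies $|q_m|\lesssim\omega_m$.

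**Lemma 4.** *Let $\tau\in\Gamma_i$, and let $q$ be a family of orbits with $\|Dq_m\|\lesssim e^{(\tau-\beta_i)s_m}$ for $m\ge n$. Then $y=[0,q]_i$ is a family of orbits, and*
$$\|D(y_m-\mathbf 1_{m\ge n}q_m)\|\lesssim e^{\tau s_m}\quad(m\in\mathbb Z),\qquad Dy_n=(I-P^i_n)Dq_n+O(\eta).$$

*Proof.* Put $z_m=\mathbf 1_{m\ge n}q_m$ and $w=y-z$. By (8) and Lemma 3, $\|w\|_\omega\le C|q_n|$ for every $i$-weight. In particular $w(0)=0$ and $|w_m|\lesssim e^{\beta_is_m}$.

Take two parameters $\xi,\xi'$, and let $\Delta$ denote the increment from $\xi$ to $\xi'$. Define three averages:

- $J_m$, the average of $Dz_m$ on the segment from $\xi$ to $\xi'$;
- $Y_m$, the average of $Dg_m$ on the segment from $y_m(\xi)$ to $y_m(\xi')$;
- $Z_m$, the average of $Dg_m$ on the segment from $z_m(\xi)$ to $z_m(\xi')$.

Then $\Delta z_m=J_m\Delta\xi$ and
$$\Delta\big(g_m(y_m)-g_m(z_m)\big)=Y_m\Delta w_m+(Y_m-Z_m)J_m\Delta\xi.$$
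By (7),
$$\|Y_m\|\le\eta\delta_m,\qquad \|Y_m-Z_m\|\le\eta\delta_m\max\{|w_m(\xi)|,|w_m(\xi')|\}.$$
Since $J_m=0$ for $m<n$, the hypothesis on $q$ gives $\|(Y_m-Z_m)J_m\|\lesssim\eta\delta_me^{\tau s_m}$ for all $m$. By Lemma 3, the matrix equation
$$W_{m+1}=A_mW_m+Y_mW_m+(Y_m-Z_m)J_m-\mathbf 1_{m+1=n}J_n$$
has a solution $W(\xi,\xi')$ with $\|W_m\|\lesssim e^{\tau s_m}$ and $W_n=-P^i_nJ_n+O(\eta)$.

Taking increments in (8) shows that $\Delta w$ and $W\Delta\xi$ solve the same equation. Both are $O(e^{\tau s_m})$, so by uniqueness
$$w_m(\xi')-w_m(\xi)=W_m(\xi,\xi')(\xi'-\xi).$$
In particular $w_m$ is continuous. Hence $J_m,Y_m,Z_m$ are continuous in $(\xi,\xi')$, and by Lemma 3 so is $W_m$. The last identity now shows that $w_m$ is $C^1$, with $Dw_m(\xi)=W_m(\xi,\xi)$. The estimates on $W$ give both claims. ∎

## 4. Proof of Theorem 1

Write $[p,q]=[p,q]_k$. For an orbit $x$, put
$$x^s=[x,0],\qquad x^u=[0,x].$$
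By (9), $x=[x^s,x^u]$. Let $x(\xi)$ be the orbit with $x_n=\xi$. Derivatives of orbits are taken with respect to $\xi$.

### Step 1. The stable and unstable parts

For $m\ge n$, put $\gamma_m=e^{-(\beta_r-\varepsilon)s_m}\|Dx_m\|$. Variation of constants gives $\gamma_m\le C+C\eta\sum_{j=n}^{m-1}\delta_j\gamma_j$, so $\gamma_m\le Ce^{C\eta s_m}$ by Gronwall's inequality. For small $\eta$, therefore,
$$\|Dx_m\|\le Ce^{\beta_rs_m}\qquad(m\ge n).$$
By the first inequality of (4), Lemma 4 applies with $q=x$, $i=k$ and $\tau=\alpha_{k+1}$. Together with its mirror image, it shows that $x^u$ and $x^s$ are families and that, for all $m$,
$$\|D(x^u_m-\mathbf 1_{m\ge n}x_m)\|\lesssim e^{\alpha_{k+1}s_m},\qquad \|D(x^s_m-\mathbf 1_{m\le n}x_m)\|\lesssim e^{\beta_ks_m}.\tag{10}$$
Since $Dx_n=I$, the mirror image also gives
$$\|Dx^s_m\|\lesssim e^{\beta_ks_m}\quad(m\ge n),\qquad Dx^s_n=P_n+O(\eta).\tag{11}$$
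In particular $x^s_m\to0$ as $m\to+\infty$.

If $k=r$, we instead set $[p,q]=p$, so that $x^s=x$ and $x^u=0$. Then (11) is the Gronwall bound, and everything about the unstable part is omitted below.

### Step 2. The conjugacy

Put $y^0=x^s$, $y^k=0$, and $y^i=[0,x^s]_i$ for $0<i<k$. Define
$$\boxed{\ \Psi^s(x)_n=\sum_{i=1}^k\ \lim_{m\to+\infty}\mathcal A(n,m)\,\pi^i_m\big(y^{i-1}_m-y^i_m\big).\ }\tag{12}$$
We show that the limits exist and are $C^1$ in $\xi$.

Since $\beta_k<0$, (11) allows us to apply Lemma 4 with $q=x^s$ and $\tau=\beta_i$. For $0<i<k$, it shows that $y^i$ is a family with
$$\|D(y^i_m-x^s_m)\|\lesssim e^{\beta_is_m}\quad(m\ge n),\qquad Dy^i_n=P_n-P^i_n+O(\eta).$$
By (11) the same holds for $i=k$, while $y^0-x^s=0$ and $Dy_n^0=P_n+O(\eta)$.

Fix $1\le i\le k$ and put $u=y^{i-1}-y^i$. For $m\ge n$ and $0\le j\le k$, we obtain
$$|u_m|+\|Du_m\|\lesssim e^{\beta_is_m},\qquad |y^j_m|+\|Dy^j_m\|\lesssim e^{\beta_ks_m},\qquad Du_n=\pi^i_n+O(\eta).$$
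Now $u_{m+1}=A_mu_m+f_m$, where $f_m=g_m(y^{i-1}_m)-g_m(y^i_m)$. By telescoping, the $i$-th limit in (12) is
$$\pi^i_nu_n+\sum_{m\ge n}\mathcal A(n,m+1)\pi^i_{m+1}f_m.\tag{13}$$
We have
$$Df_m=Dg_m(y^{i-1}_m)\,Du_m+\big(Dg_m(y^{i-1}_m)-Dg_m(y^i_m)\big)Dy^i_m.$$
So (7) and the second inequality of (4) give
$$\|Df_m\|\le\eta\delta_m\big(|y^{i-1}_m|\,\|Du_m\|+|u_m|\,\|Dy^i_m\|\big)\lesssim\eta\delta_me^{(\beta_i+\beta_k)s_m}\le\eta\delta_me^{\alpha_is_m}.$$
By (5), the $m$-th term of the series in (13) has derivative $\lesssim\eta\delta_me^{-\varepsilon s_{m+1}}$. It also vanishes at $\xi=0$. By (6), the series converges in $C^1$ on every ball, and (13) has derivative $\pi^i_n+O(\eta)$.

Thus $\Psi^s(x)_n$ is $C^1$ in $\xi$, with derivative $P_n+O(\eta)$. The orbits $y^i$ do not depend on $n$, so (12) shows that $\Psi^s(x)$ is a linear orbit. It lies in the range of $P$ and depends only on $x^s$.

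The mirror construction gives a linear orbit $\Psi^u(x)$ that lies in the range of $Q$ and depends only on $x^u$. Its derivative at time $n$ is $Q_n+O(\eta)$. Define
$$\Psi=\Psi^s+\Psi^u,\qquad \psi_n(x_n)=\Psi(x)_n.$$
Then $\psi_n$ is $C^1$ and $\psi_n(0)=0$. Equation (3) holds because $\Psi$ sends orbits to linear orbits.

Since $D\psi_n=I+O(\eta)$, we can fix $\eta$ so small that, for every $n$,
$$\|D\psi_n-I\|\le\tfrac12\quad\text{on the closed unit ball }B.\tag{14}$$
Hence $\psi_n$ is injective on $B$. Also $\psi_n(B)\supset\frac12B$, because $\xi\mapsto\zeta+\xi-\psi_n(\xi)$ is a contraction of $B$ when $|\zeta|\le\frac12$.

### Step 3. Global invertibility

By (9), $[p,q]^s=p^s$ and $[p,q]^u=q^u$. Therefore
$$\Psi([p,q])=P\Psi(p)+Q\Psi(q).\tag{15}$$
In particular, $\Psi(x^s)=P\Psi(x)$ and $\Psi(x^u)=Q\Psi(x)$.

*Surjectivity.* Let $\ell$ be a linear orbit. For large $m$ we have $P_m\ell_m\in\frac12B\subset\psi_m(B)$. Linear orbits that agree at one time are equal, so $P\ell=\Psi(p)$ for some orbit $p$. Symmetrically, $Q\ell=\Psi(q)$ for some orbit $q$. By (15), $\Psi([p,q])=\ell$.

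*Injectivity.* Suppose that $\Psi(x)=\Psi(\tilde x)$. Then $\Psi(x^s)=\Psi(\tilde x^s)$. For large $m$, both $x^s_m$ and $\tilde x^s_m$ lie in $B$, where $\psi_m$ is injective. So $x^s=\tilde x^s$, and symmetrically $x^u=\tilde x^u$. Hence $x=[x^s,x^u]=\tilde x$.

*Invertibility of the derivative.* Suppose that $D\psi_n(\xi)v=0$. Differentiate
$$\psi_m(x^s_m(\xi))=\mathcal A(m,n)P_n\psi_n(\xi)$$
in the direction $v$. By (14), $Dx^s_m\,v=0$ for large $m$. The same then holds for all $m$, since the $F_m$ are diffeomorphisms. Symmetrically, $Dx^u_m\,v=0$ for all $m$.

By (10), the sequence $w_m=Dx_m\,v$ therefore has finite norm for the $k$-weight with $\sigma=\beta_k$ and $\tau=\alpha_{k+1}$. It solves $w_{m+1}=A_mw_m+Dg_m(x_m)w_m$, so it vanishes by Lemma 3. Thus $v=w_n=0$. (If $k=r$, then $v=Dx_n^s\,v=0$ directly.)

So each $\psi_n$ is a $C^1$ diffeomorphism of $\mathbb R^d$. Since $\psi_n^{-1}(\frac12B)\subset B$, (14) bounds both $D\psi_n$ and $D(\psi_n^{-1})$ by $2$ on $\frac12B$. Undoing the scaling proves Theorem 1. ∎

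## 5. Proof of Proposition 2

This section is independent of the proof of Theorem 1.

Let $[a,b]=[a_i,b_i]$ be a band for which equality holds. Then $b-a=|\nu|$, where $\nu=b_k$ if $i\le k$ and $\nu=a_{k+1}$ if $i>k$. Divide the positive integers into consecutive blocks $[n,n')$, where
$$n'=n+2N,\qquad N=\lceil ne^{|\nu|n}\rceil.$$
Let $(p_m,q_m)$ equal $(b,a)$ on the first half of each block and $(a,b)$ on the second half. For $\kappa>0$, put
$$F_m(u,v,w)=\big(e^\nu u,\ e^{p_m}v,\ e^{q_m}(w+\kappa\sin u\sin v)\big).$$
Add $r$ linear coordinates, the $j$-th of which is multiplied by $e^{a_j}$ on first halves and by $e^{b_j}$ on second halves.

The linear part $A_m$ is diagonal, so its spectrum is the union of the spectra of its entries. A scalar sequence that takes two values $e^{a'}\le e^{b'}$, each on arbitrarily long runs, has spectrum $[a',b']$. Hence the spectrum is the prescribed one. The nonlinear part satisfies (2) with $c$ and $M$ proportional to $\kappa$.

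Suppose that $C^1$ diffeomorphisms $\psi_m$ satisfy (3), with $\|D\psi_m(x)\|\le T$ for $|x|\le\rho$. We may assume $\rho\le1$. Fix a block $[n,n')$, and take the orbit $x_m=(u_m,0,\dots,0)$ with $u_m>0$ and $\max_{1\le m\le n'}u_m=\rho$. The matrices $H_m=D\psi_m(x_m)$ satisfy
$$H_{m+1}DF_m(x_m)=A_mH_m.$$
Since $\det DF_m=\det A_m$, we get
$$|\det H_m|=|\det H_1|\ge\min_{|x|\le\rho}|\det D\psi_1(x)|>0.$$
Thus $\|H_m^{\pm1}\|\le T'$ for $m\le n'$, with $T'$ independent of the block. It follows that the ordered singular values of $\mathcal A(n',n)$ and of
$$X=DF_{n'-1}(x_{n'-1})\cdots DF_n(x_n)=H_{n'}^{-1}\mathcal A(n',n)H_n$$
agree up to a factor $T'^2$.

These two matrices differ only in their $(v,w)$ blocks. With $\Lambda=e^{(a+b)N}$, those blocks are respectively
$$\Lambda I\quad\text{and}\quad\Lambda\begin{pmatrix}1&0\\S&1\end{pmatrix},\qquad S=\kappa\sum_{j=n}^{n'-1}e^{|\nu|\min(j-n,\,n'-j)}\sin u_j.$$
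All terms of the sum are positive. If $\nu<0$, each of the first $N$ terms is at least $u_n/2\ge\rho e^{-|\nu|n}/2$. If $\nu>0$, each of the last $N$ terms is at least $\rho/2$. In both cases $S\ge\kappa\rho n/2$.

For an invertible matrix with singular values $\sigma_j$, let $\Phi=\sum_j|\log(\sigma_j/\Lambda)|$. The shear matrix has singular values $s$ and $1/s$, with $s\ge\max\{1,S\}$. Therefore
$$2\log(\kappa\rho n/2)\le2\log s=\Phi(X)-\Phi(\mathcal A(n',n))\le2d\log T'.$$
This fails for blocks with $n$ large. ∎

## References

[BDZ] L. Backes, D. Dragičević, Wenmeng Zhang, *Smooth linearization of nonautonomous dynamics under general dichotomic behaviour*, arXiv:2605.04184 (2026).

[Bo] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470, Springer, 1975.

[CHT] X.-Y. Chen, J. K. Hale, B. Tan, *Invariant foliations for $C^1$ semigroups in Banach spaces*, J. Differential Equations 139 (1997).

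[DZZ] D. Dragičević, Weinian Zhang, Wenmeng Zhang, *Smooth linearization of nonautonomous difference equations with a nonuniform dichotomy*, Math. Z. 292 (2019); arXiv:1710.06662.

[H] P. Hartman, *On local homeomorphisms of Euclidean spaces*, Bol. Soc. Mat. Mexicana 5 (1960).

[RS] H. M. Rodrigues, J. Solà-Morales, *Linearization of class $C^1$ for contractions on Banach spaces*, J. Differential Equations 201 (2004).

[To] F. Torres, *A Green function approach to smooth nonautonomous topological equivalence with unbounded nonlinearities under $(\mu,\nu)$-dichotomies*, arXiv:2608.14715 (2026).

[ZZJ] Wenmeng Zhang, Weinian Zhang, W. Jarczyk, *Sharp regularity of linearization for $C^{1,1}$ hyperbolic diffeomorphisms*, Math. Ann. 358 (2014); arXiv:1305.4121.
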